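\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\gH}{\nabla_{\mathbb{H}}}

\begin{document}
\title[Concentration-compactness on Heisenberg groups]{An elementary proof of the
concentration-compactness principle for Trudinger-Moser inequalities on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger-Moser inequality; Heisenberg group; concentration-compactness
principle; representation formula}
\subjclass[2020]{46E35; 35H20}

\begin{abstract}
Let $\Hn$ be the Heisenberg group and $Q=2n+2$ its homogeneous dimension. We give a
short, self-contained proof of the concentration-compactness principles of Li, Lu and
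Zhu for singular Trudinger-Moser functionals, both on domains of finite measure and on
all of $\Hn$. Earlier proofs start from the sharp Trudinger-Moser inequality. The
present one uses no Trudinger-Moser inequality, truncation, compact embedding or
rearrangement, and it needs no separate case for limits of norm one. We also show that
every function of norm strictly between $0$ and $1$ is the weak limit of a normalized
sequence for which the bound fails at the limiting exponent. On the whole group this
answers a question of Li, Lu and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{n}$, $n\geq2$, be a domain of finite measure. Functions
in $W_{0}^{1,n}(\Omega)$ may be unbounded, but they are exponentially integrable
\cite{Tr}. Moser \cite{Mo} found the largest constant $\alpha_{n}$ for which
$\int_{\Omega}\exp(\alpha_{n}|u|^{n/(n-1)})\,dx$ stays bounded under the constraint
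$\|\nabla u\|_{n}\leq1$. The concentration-compactness principle of Lions \cite{Li}, in
the form proved by \v{C}ern\'{y}, Cianchi and Hencl \cite{CCH}, enlarges this constant
along a sequence with a nonzero weak limit: if $\|\nabla u_{k}\|_{n}=1$ and
$u_{k}\rightharpoonup u$, then
\[
\sup_{k}\int_{\Omega}e^{\alpha_{n}p|u_{k}|^{\frac{n}{n-1}}}dx<\infty
\quad\text{for }0<p<\left(1-\|\nabla u\|_{n}^{n}\right)^{-\frac{1}{n-1}}.
\]
A version for $W^{1,n}(\mathbb{R}^{n})$ is due to do \'{O}, de Souza, de Medeiros and
Severo \cite{doO}. These proofs go through symmetrization.

\medskip

On the Heisenberg group, where the P\'{o}lya-Szeg\H{o} inequality is unavailable, Cohn
and Lu \cite{CL} obtained the sharp Trudinger-Moser inequality from a representation
formula and the method of Adams \cite{Ad}. Singular weights were added in \cite{LLT},
and the whole group was treated in \cite{LL}. Li, Lu and Zhu \cite{LLZ} then proved the
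corresponding concentration-compactness principles. They cut $u_{k}$ at a high level,
pass to the weak limit in the lower parts, and apply the sharp singular inequality to
the upper parts. Limits of norm one are handled separately, on the whole group by means
of a rearrangement estimate which was later removed in \cite{LLZ2}. For subsequent uses
of this method see \cite{CLZ,FMS}. On compact Riemannian manifolds, Hang \cite{Ha},
extending his work with Chang \cite{CH}, gave another proof. It uses defect measures,
cut-off functions and a covering, and again rests on the sharp Trudinger-Moser
inequality.

\medskip

The purpose of this paper is to prove the two principles of \cite{LLZ} directly. The
range of $p$ in them is open, so the delicate endpoint information in the sharp
inequality is not needed. What is needed comes from two short lemmas. First, $|u(\xi)|$
is bounded by a constant plus a potential of $|\gH u|$ taken over a ball around $\xi$,
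and the ball may be as small as we please. Second, weak convergence alone limits the
energy of $u_{k}$ on every set of small measure. H\"{o}lder's and Minkowski's
inequalities then bound the measure of the level sets of $u_{k}$, and the proof ends
with a geometric series. The domain, the whole group, the singular weight and the limits
of norm one are all covered by the same estimate.

\medskip

Several of the ideas have a history. Lemma \ref{lem:rep} is a local form of the
representation formula of Cohn and Lu \cite{CL}, with the same kernel; we prove it in
full. Splitting a potential into a near and a far part to obtain exponential
integrability goes back to Hedberg \cite{He}. That the admissible exponent is governed
by the energy in small balls is the point of view of \cite{Li,CH,Ha}. What we add is
the combination of these ideas with Lemma \ref{lem:small}, which bypasses both the
Trudinger-Moser inequality and all compactness theorems.

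\medskip

Problem 1 of \cite{LLZ} asks whether the bound on the whole group survives at the
limiting exponent. The recent account \cite{KLMS} still records failure only beyond that
exponent, and the analogous question for another space is raised in \cite{FMS}. We
answer the question of \cite{LLZ} in the negative. As in \cite{CCH,doO,LLZ}, the example
is a sum of a regular part and a Moser function. The difference is that we let the
regular part approach the weak limit from slightly below in norm.

\medskip

Section \ref{sec:pre} fixes the notation, proves the two lemmas and states the theorems.
Section \ref{sec:proof} proves the bounds and then their sharpness. The application to
ground states in \cite{LLZ} is not revisited here.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{The Heisenberg group}

Points of $\Hn=\mathbb{C}^{n}\times\mathbb{R}$ are written $\xi=(z,t)$ with $z=x+iy$,
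and the product is $(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}(z\cdot\bar{z}'))$.
Lebesgue measure is invariant under left and right translations. The horizontal gradient
$\gH=(X_{1},\dots,X_{n},Y_{1},\dots,Y_{n})$ consists of the left invariant fields
\[
X_{j}=\partial_{x_{j}}+2y_{j}\partial_{t},\qquad
Y_{j}=\partial_{y_{j}}-2x_{j}\partial_{t}.
\]
The dilations $\delta_{s}(z,t)=(sz,s^{2}t)$ satisfy
$\gH(v\circ\delta_{s})=s(\gH v)\circ\delta_{s}$. We put
\[
Q=2n+2,\qquad Q'=\frac{Q}{Q-1},\qquad\rho(\xi)=(|z|^{4}+t^{2})^{1/4},
\]
and $B_{r}=\{\rho<r\}$, $\Sigma=\{\rho=1\}$. The letter $C$ stands for positive
constants that never depend on the index of a sequence.

The substitution $z=s\sqrt{\cos\phi}\,\zeta$, $t=s^{2}\sin\phi$, with
$\zeta\in\mathbb{S}^{2n-1}$ and $|\phi|<\pi/2$, gives polar coordinates
$\xi=\delta_{s}\omega$, $\omega\in\Sigma$, in which
\[
d\xi=s^{Q-1}ds\,d\sigma(\omega),\qquad d\sigma=\cos^{n-1}\!\phi\;d\phi\,d\zeta.
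\]
The measure $\sigma$ is invariant under the rotations $z\mapsto e^{i\gamma}z$. For
$0\leq\beta<Q$, the constants of \cite{CL,LLZ} are
\begin{gather*}
c_{Q}=\int_{\Sigma}|z|^{Q}d\sigma
=\frac{2\pi^{n}\,\Gamma(\frac12)\,\Gamma(\frac{Q-1}{2})}{\Gamma(n)\,\Gamma(\frac{Q}{2})},\\
\alpha_{Q}=Q\,c_{Q}^{1/(Q-1)},\qquad
\alpha_{Q,\beta}=\Big(1-\frac{\beta}{Q}\Big)\alpha_{Q}.
\end{gather*}
If $0<|A|<\infty$ and $r^{Q}=|A|$, then
\begin{equation}\label{eq:weight}
\int_{A}\rho^{-\beta}d\xi\leq\int_{B_{r}}\rho^{-\beta}d\xi+r^{-\beta}|A|
=C|A|^{1-\beta/Q}.
\end{equation}
The kernel $K(z,t)=|z|^{Q-1}\rho^{2-2Q}$ is homogeneous of degree $1-Q$, so that
\begin{equation}\label{eq:kernel}
\int_{B_{r}}K\,d\xi=Cr,\qquad
\int_{B_{R}\setminus B_{r}}K^{Q'}d\xi=c_{Q}\log\frac{R}{r}\qquad(0<r\leq R).
\end{equation}
Differentiating $\rho^{4}$ gives $\rho^{3}\gH\rho=(|z|^{2}x+ty,\ |z|^{2}y-tx)$. Hence
\begin{equation}\label{eq:rho}
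|\gH\rho|=\frac{|z|}{\rho},\qquad
\rho^{3}\,\gH\rho\cdot\gH w=|z|^{2}Ew+t\,\Theta w,
\end{equation}
where $E=x\cdot\nabla_{x}+y\cdot\nabla_{y}+2t\partial_{t}$ generates the dilations and
$\Theta=y\cdot\nabla_{x}-x\cdot\nabla_{y}$ generates the rotations.

The space $HW^{1,Q}(\Hn)$ consists of the real functions $v\in L^{Q}(\Hn)$ with
$|\gH v|\in L^{Q}(\Hn)$, normed by
$\|v\|_{HW^{1,Q}}^{Q}=\|\gH v\|_{Q}^{Q}+\|v\|_{Q}^{Q}$. Cutting off and averaging over
small left translations shows that $C_{0}^{\infty}(\Hn)$ is dense in it. For an open set
$\Omega$, the space $HW_{0}^{1,Q}(\Omega)$ is the closure of $C_{0}^{\infty}(\Omega)$ in
$HW^{1,Q}(\Hn)$. To treat the domain and the whole group together, we fix
$\tau\in\{0,1\}$ and write
\begin{equation}\label{eq:norm}
\|v\|^{Q}=\|\gH v\|_{Q}^{Q}+\tau\|v\|_{Q}^{Q}.
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{lem:rep}
There is $C_{0}=C_{0}(n)$ such that, for $v\in HW^{1,Q}(\Hn)$, $R>0$ and almost every
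$\xi$,
\[
|v(\xi)|\leq\frac{C_{0}}{R}\|v\|_{Q}
+\frac{1}{c_{Q}}\int_{B_{R}}|\gH v|(\xi\eta)\,K(\eta)\,d\eta.
\]
\end{lemma}

\begin{proof}
Since $K\in L^{1}(B_{R})$, the last term is continuous as a map from $HW^{1,Q}(\Hn)$ to
$L^{Q}(\Hn)$. By density and left invariance we may therefore take
$v\in C_{0}^{\infty}(\Hn)$ and $\xi=0$. Writing $\omega=(z,t)$, let
\[
h(s)=\int_{\Sigma}v(\delta_{s}\omega)\,|z|^{Q}d\sigma(\omega),
\qquad\text{so that }h(0)=c_{Q}v(0).
\]
For $w=v\circ\delta_{s}$, rotation invariance gives
$\int_{\Sigma}t|z|^{Q-2}\Theta w\,d\sigma=0$. Thus, by \eqref{eq:rho},
\[
s|h'(s)|=\Big|\int_{\Sigma}|z|^{Q-2}\big(|z|^{2}Ew+t\,\Theta w\big)d\sigma\Big|
\leq s\int_{\Sigma}|z|^{Q-1}|\gH v|(\delta_{s}\omega)\,d\sigma.
\]
Consequently, for $0<s<R$,
\[
c_{Q}|v(0)|\leq|h(s)|+\int_{0}^{R}|h'|\leq|h(s)|+\int_{B_{R}}|\gH v|\,K\,d\eta.
\]
Average this over $(0,R)$ against $QR^{-Q}s^{Q-1}ds$. The average of $|h|$ is at most
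$QR^{-Q}\int_{B_{R}}|v|$, which is at most $CR^{-1}\|v\|_{Q}$ by H\"{o}lder's
inequality.
\end{proof}

\begin{lemma}\label{lem:small}
Let $u_{k}\rightharpoonup u$ in $HW^{1,Q}(\Hn)$ with $\|u_{k}\|\leq1$, and let
$\theta>1-\|u\|^{Q}$. Then there is $\varepsilon>0$ such that
$\int_{A}|\gH u_{k}|^{Q}d\xi\leq\theta$ for all $k$ and all measurable $A$ with
$|A|\leq\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are sets $A_{j}$ and indices $k_{j}$ with $|A_{j}|\to0$ and
$\int_{A_{j}}|\gH u_{k_{j}}|^{Q}>\theta>0$. No index can occur infinitely often, so
$k_{j}\to\infty$. For $g\in L^{Q'}(\Hn;\mathbb{R}^{2n})$ we have
$|\int_{A_{j}}g\cdot\gH u_{k_{j}}|\leq\|g\|_{L^{Q'}(A_{j})}\to0$. Hence
$\mathbf{1}_{\Hn\setminus A_{j}}\gH u_{k_{j}}\rightharpoonup\gH u$ in $L^{Q}$, and weak
lower semicontinuity gives the contradiction
\[
\|u\|^{Q}\leq\liminf_{j}\Big(\int_{\Hn\setminus A_{j}}|\gH u_{k_{j}}|^{Q}d\xi
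+\tau\|u_{k_{j}}\|_{Q}^{Q}\Big)\leq1-\theta.\qedhere
\]
\end{proof}

\subsection{The main results}

In both theorems $0\leq\beta<Q$, and the limiting exponent is read as $+\infty$ when $u$
has norm one.

\begin{theorem}[Domains of finite measure]\label{thm:dom}
Let $\Omega\subset\Hn$ be open with $|\Omega|<\infty$. Suppose that
$u_{k}\rightharpoonup u$ in $HW_{0}^{1,Q}(\Omega)$ and $\|\gH u_{k}\|_{Q}\leq1$. Then
\begin{equation}\label{eq:dom}
\sup_{k}\int_{\Omega}\frac{\exp(\alpha_{Q,\beta}\,p\,|u_{k}|^{Q'})}{\rho^{\beta}}\,d\xi
<\infty
\end{equation}
for $0<p<M_{Q,u}:=(1-\|\gH u\|_{Q}^{Q})^{-1/(Q-1)}$.

If $0\in\Omega$ or $\beta=0$, then every $u\in HW_{0}^{1,Q}(\Omega)$ with
$0<\|\gH u\|_{Q}<1$ is the weak limit of a sequence with $\|\gH u_{k}\|_{Q}=1$ for which
\eqref{eq:dom} fails for all $p\geq M_{Q,u}$.
\end{theorem}

\begin{theorem}[The whole group]\label{thm:whole}
Let $\Phi(s)=e^{s}-\sum_{j=0}^{Q-2}s^{j}/j!$. Suppose that $u_{k}\rightharpoonup u$ in
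$HW^{1,Q}(\Hn)$ and $\|u_{k}\|_{HW^{1,Q}}\leq1$. Then
\begin{equation}\label{eq:whole}
\sup_{k}\int_{\Hn}\frac{\Phi(\alpha_{Q,\beta}\,p\,|u_{k}|^{Q'})}{\rho^{\beta}}\,d\xi
<\infty
\end{equation}
for $0<p<\tilde{M}_{Q,u}:=(1-\|u\|_{HW^{1,Q}}^{Q})^{-1/(Q-1)}$.

Every $u$ with $0<\|u\|_{HW^{1,Q}}<1$ is the weak limit of a sequence with
$\|u_{k}\|_{HW^{1,Q}}=1$ for which \eqref{eq:whole} fails for all
$p\geq\tilde{M}_{Q,u}$.
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{LLZ}. There, sharpness is shown
for a particular $u$, and on the whole group only for $p>\tilde{M}_{Q,u}$. The condition
$0\in\Omega$ is implicit in the example of \cite{LLZ}, which is supported in a ball
about the origin. Some such condition is necessary when $\beta>0$: if
$0\notin\overline{\Omega}$, the weight is bounded, and the case $\beta=0$ gives
\eqref{eq:dom} for all $p<M_{Q,u}/(1-\beta/Q)$.

\section{Proof of the concentration-compactness principles}\label{sec:proof}

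In \eqref{eq:norm} we take $\tau=0$ for Theorem \ref{thm:dom} and $\tau=1$ for Theorem
\ref{thm:whole}. In either case the limiting exponent is
\[
M=(1-\|u\|^{Q})^{-1/(Q-1)}.
\]

\subsection{The bounds on domains and on the whole group}

Both bounds follow from one estimate.

\begin{proposition}\label{prop:main}
Let $u_{k}\rightharpoonup u$ in $HW^{1,Q}(\Hn)$ with $\|u_{k}\|\leq1$, and let $0<p<M$.
Then there is $L>0$ such that
\[
\sup_{k}\int_{\{|u_{k}|>L\}}
\frac{\exp(\alpha_{Q,\beta}\,p\,|u_{k}|^{Q'})}{\rho^{\beta}}\,d\xi<\infty.
\]
\end{proposition}

\begin{proof}
Fix $q\in(p,M)$, so that $q^{1-Q}>1-\|u\|^{Q}$. By Lemma \ref{lem:small} there is $R>0$
with
\begin{equation}\label{eq:local}
\int_{B_{R}}|\gH u_{k}|^{Q}(\xi\eta)\,d\eta\leq q^{1-Q}
\quad\text{for all }k\text{ and }\xi.
\end{equation}
Put $L=1+C_{0}R^{-1}\sup_{k}\|u_{k}\|_{Q}$, which is finite because weakly convergent
sequences are bounded.

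Let $v=u_{k}$. For $j=0,1,2,\dots$, split the integral in Lemma \ref{lem:rep} at the
radius $r_{j}=Re^{-j/Q}$. By H\"{o}lder's inequality, \eqref{eq:kernel} and
\eqref{eq:local}, the far part satisfies
\[
\frac{1}{c_{Q}}\int_{B_{R}\setminus B_{r_{j}}}|\gH v|(\xi\eta)K(\eta)\,d\eta
\leq\frac{1}{c_{Q}}\Big(\frac{c_{Q}\,j}{Q}\Big)^{1/Q'}q^{-1/Q'}
=\Big(\frac{j}{q\alpha_{Q}}\Big)^{1/Q'}.
\]
By Minkowski's inequality and \eqref{eq:kernel}, the near part
\[
g_{j}(\xi)=\frac{1}{c_{Q}}\int_{B_{r_{j}}}|\gH v|(\xi\eta)K(\eta)\,d\eta
\]
satisfies $\|g_{j}\|_{Q}\leq Cr_{j}$. With $\lambda_{j}=L+(j/(q\alpha_{Q}))^{1/Q'}$,
Lemma \ref{lem:rep} now gives $|v|\leq\lambda_{j}-1+g_{j}$ almost everywhere. Therefore
\[
|\{|v|>\lambda_{j}\}|\leq|\{g_{j}>1\}|\leq\|g_{j}\|_{Q}^{Q}\leq Ce^{-j}.
\]
Summing over the sets $\{\lambda_{j}<|v|\leq\lambda_{j+1}\}$ and using
\eqref{eq:weight}, we obtain
\[
\int_{\{|v|>L\}}\frac{\exp(\alpha_{Q,\beta}\,p\,|v|^{Q'})}{\rho^{\beta}}\,d\xi
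\leq C\sum_{j=0}^{\infty}
\exp\Big[\Big(1-\frac{\beta}{Q}\Big)\big(\alpha_{Q}\,p\,\lambda_{j+1}^{Q'}-j\big)\Big].
\]
The series does not depend on $k$. It converges because
$\alpha_{Q}\,p\,\lambda_{j+1}^{Q'}/j\to p/q<1$.
\end{proof}

It remains to integrate over $\{|u_{k}|\leq L\}$.

\begin{proof}[Proof of \eqref{eq:dom}]
On $\Omega\cap\{|u_{k}|\leq L\}$ the integrand is at most $C\rho^{-\beta}$, which is
integrable over $\Omega$ by \eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:whole}]
On $\{|u_{k}|>L\}$ use $\Phi(s)\leq e^{s}$. On $\{|u_{k}|\leq L\}$, the inequality
$\Phi(s)\leq s^{Q-1}e^{s}$ bounds the integrand by $C|u_{k}|^{Q}\rho^{-\beta}$. The
integral over this set is thus at most
$CL^{Q}\int_{B_{1}}\rho^{-\beta}d\xi+C\|u_{k}\|_{Q}^{Q}$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of the second parts of Theorems \ref{thm:dom} and \ref{thm:whole}]
In the case of Theorem \ref{thm:whole} put $\Omega=\Hn$. We may assume $0\in\Omega$,
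after a left translation if $\beta=0$. Let $0<\|u\|<1$ and
\[
I(v)=\int_{\Omega}\Phi(\alpha_{Q,\beta}M|v|^{Q'})\,\rho^{-\beta}d\xi.
\]
Since $\Phi$ is increasing and $\Phi\leq\exp$ on $[0,\infty)$, it is enough to find
$u_{j}\rightharpoonup u$ with $\|u_{j}\|=1$ and $I(u_{j})\to\infty$.

For large $k$, the Moser function
\[
m_{k}=(c_{Q}k)^{-1/Q}\min\Big\{k,\ \log^{+}\frac{1}{k\rho}\Big\}
\]
is Lipschitz and supported in $\overline{B_{1/k}}\subset\Omega$. On the ball
$D_{k}=B_{e^{-k}/k}$ it takes its maximum value $c_{Q}^{-1/Q}k^{1/Q'}$. Hence
$\|m_{k}\|_{Q}^{Q}\leq C/k$. Also $|\gH\log\rho|^{Q}=K^{Q'}$ by \eqref{eq:rho}, so
$\|\gH m_{k}\|_{Q}=1$ by \eqref{eq:kernel}. In particular $m_{k}\rightharpoonup0$.

Take any $w\in C_{0}^{\infty}(\Omega)$ with $\|w\|<\|u\|$, and put
$a=(1-\|w\|^{Q})^{1/Q}$. Then $Ma^{Q'}>1$. The supports of the $m_{k}$ shrink to a
point, so $\|w+am_{k}\|^{Q}\to\|w\|^{Q}+a^{Q}=1$. As $w$ is bounded, the normalized
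functions $v_{k}=(w+am_{k})/\|w+am_{k}\|$ satisfy
\[
\alpha_{Q,\beta}M|v_{k}|^{Q'}=(Q-\beta)\big(Ma^{Q'}+o(1)\big)k
\quad\text{uniformly on }D_{k}.
\]
We have $\int_{D_{k}}\rho^{-\beta}d\xi=Ce^{-(Q-\beta)(k+\log k)}$, and
$\Phi(s)\geq e^{s}/2$ for large $s$. It follows that
\[
I(v_{k})\geq\exp\Big[(Q-\beta)\big(Ma^{Q'}-1+o(1)\big)k\Big]\longrightarrow\infty.
\]

Now choose $w_{j}\in C_{0}^{\infty}(\Omega)$ with $w_{j}\to u$ in $HW^{1,Q}(\Hn)$ and
$\|w_{j}\|<\|u\|$. This is done by approximating $(1-1/j)u$, and uses $\|u\|>0$. Let
$a_{j}=(1-\|w_{j}\|^{Q})^{1/Q}$. By the previous paragraph we can pick $k_{j}\geq j$ so
large that $\|w_{j}+a_{j}m_{k_{j}}\|$ is within $1/j$ of $1$ and
\[
u_{j}=\frac{w_{j}+a_{j}m_{k_{j}}}{\|w_{j}+a_{j}m_{k_{j}}\|}
\]
satisfies $I(u_{j})\geq j$. Then $\|u_{j}\|=1$ and $u_{j}\rightharpoonup u$, as
required.
\end{proof}

\begin{remark}
Lemma \ref{lem:small} also shortens the earlier argument for a reader who prefers to
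quote the sharp Trudinger-Moser inequality. Indeed,
$|\{|u_{k}|>L\}|\leq CL^{-Q}$, so for $q<M$ and large $L$ the lemma gives at once
$\|\gH(|u_{k}|-L)_{+}\|_{Q}^{Q}\leq q^{1-Q}$ for all $k$, including when $\|u\|=1$. This
is the central claim in the proofs of \cite{LLZ}.
\end{remark}

\begin{remark}
In Lemma \ref{lem:small} the term $\tau\|v\|_{Q}^{Q}$ enters only through its weak lower
semicontinuity. Hence \eqref{eq:whole} holds for $0<p<M$, with the same proof, for the
norm $\|v\|^{Q}=\int_{\Hn}(|\gH v|^{Q}+V|v|^{Q})\,d\xi$ with any measurable potential
$V\geq1$. This is the norm attached to the $Q$-sub-Laplacian equations studied in
\cite{LLZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order
derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{CCH} R. \v{C}ern\'{y}, A. Cianchi and S. Hencl,
\emph{Concentration-compactness principles for Moser-Trudinger inequalities: new results
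and proofs}, Ann. Mat. Pura Appl. 192 (2013), 225--243.

\bibitem{CH} S.-Y. A. Chang and F. Hang, \emph{Improved Moser-Trudinger-Onofri inequality
under constraints}, Comm. Pure Appl. Math. 75 (2022); arXiv:1909.00431.

\bibitem{CLZ} L. Chen, G. Lu and M. Zhu, \emph{Sharpened Trudinger-Moser inequalities on
the Euclidean space and Heisenberg group}, J. Geom. Anal. 31 (2021), 12155--12181.

\bibitem{CL} W. S. Cohn and G. Lu, \emph{Best constants for Moser-Trudinger inequalities
on the Heisenberg group}, Indiana Univ. Math. J. 50 (2001), 1567--1591.

\bibitem{doO} J. M. do \'{O}, M. de Souza, E. de Medeiros and U. Severo, \emph{An
improvement for the Trudinger-Moser inequality and applications}, J. Differential
Equations 256 (2014), 1317--1349.

\bibitem{FMS} G. M. Figueiredo, D. K. Mahanta and A. Sarkar, \emph{On sharp singular
Moser-Trudinger type inequalities and applications to zero mass $(p,Q)$-Laplace
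subelliptic equations in the Heisenberg group}, arXiv:2610.12171.

\bibitem{Ha} F. Hang, \emph{A remark on the concentration compactness principle in
critical dimension}, Comm. Pure Appl. Math. 75 (2022); arXiv:2002.09870.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math.
Soc. 36 (1972), 505--510.

\bibitem{KLMS} S. Kumar, N. Lam, D. K. Mahanta and A. Sarkar, \emph{Sharp constants and
maximizers for weighted Moser-Trudinger inequalities on the Heisenberg group},
arXiv:2611.10900.

\bibitem{LL} N. Lam and G. Lu, \emph{Sharp Moser-Trudinger inequality on the Heisenberg
group at the critical case and applications}, Adv. Math. 231 (2012), 3259--3287.

\bibitem{LLT} N. Lam, G. Lu and H. Tang, \emph{On nonuniformly subelliptic equations of
$Q$-sub-Laplacian type with critical growth in the Heisenberg group}, Adv. Nonlinear
Stud. 12 (2012), 659--681.

\bibitem{LLZ} J. Li, G. Lu and M. Zhu, \emph{Concentration-compactness principle for
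Trudinger-Moser inequalities on Heisenberg groups and existence of ground state
solutions}, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 84.
Numbering and descriptions of proofs refer to arXiv:1703.01005 (March 2017).

\bibitem{LLZ2} J. Li, G. Lu and M. Zhu, \emph{Concentration-compactness principle for
Trudinger-Moser's inequalities on Riemannian manifolds and Heisenberg groups: a
completely symmetrization-free argument}, Adv. Nonlinear Stud. 21 (2021), 917--937.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus
of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1,
145--201.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana
Univ. Math. J. 20 (1970/71), 1077--1092.

\bibitem{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some
applications}, J. Math. Mech. 17 (1967), 473--483.

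\end{thebibliography}
\end{document}
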